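\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\mathcal C^s(\Sigma)}
\DeclareMathOperator{\Mod}{Mod}

\title{A short proof of finite rigidity for the\\ separating curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Tshishiku that the separating curve complex of a closed surface of genus $g\ge3$ contains a finite rigid set. Our set has $6g+6$ vertices, and the proof uses no earlier rigidity theorem.
\end{abstract}

\section{Introduction}

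Let $\Sigma$ be a closed, oriented surface of genus $g\ge3$. Our subject is how to recognize a homeomorphism of $\Sigma$ from finitely many vertices of the separating curve complex $\Cs$.

A simplicial map from a subcomplex of $\Cs$ to $\Cs$ is called \emph{incidence preserving} if curves with nonzero geometric intersection number have images with nonzero geometric intersection number. We give a new proof of the following theorem of Huang--Tshishiku \cite[Thm.\ 1]{HT}.

\begin{mainthm}[Finite rigidity]\label{thm:main}
For every $g\ge3$, the complex $\Cs$ has a finite subcomplex $Y^s$ with the following property: each incidence-preserving map $Y^s\to\Cs$ is the restriction of exactly one element of the extended mapping class group $\Mod^\pm(\Sigma)$.
\end{mainthm}

Our $Y^s$, defined in \S\ref{sec:set}, is spanned by $6g+6$ curves of genus 1. For $g\ge4$ it is a subcomplex of the one used in \cite{HT}, which has on the order of $g^2$ vertices. For $g=3$ it is the 24-vertex complex of \cite[\S7]{HT}. The argument, including uniqueness, is the same for all $g\ge3$.

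\begin{rmk}[Related results]
Theorem \ref{thm:main} descends from Ivanov's theorem on automorphisms of the curve complex \cite{ivanov}. Brendle--Margalit \cite{BM} treated incidence-preserving maps defined on all of $\Cs$; see also Kida \cite{kida}. Finite rigid sets were introduced by Aramayona--Leininger \cite{AL} for the full curve complex, and de Pool \cite{depool} constructed them in the nonseparating curve complex.
\end{rmk}

\subsection{Strategy of the proof}

We start with a cyclic chain $c_0,\dots,c_{2g+1}$. The vertex set of $Y^s$ is $S\cup U$, where $S$ consists of the boundaries of the $2g+2$ one-holed tori spanned by consecutive curves of the chain.

\paragraph{Step 1 (rigidity of $S$).} The set $S$ is already rigid, apart from uniqueness (Proposition \ref{prop:S}). The reason is a count. Any separating curves with the intersection pattern of $S$ give $2g-2$ nested subsurfaces with strictly increasing $|\chi|$, and $|\chi(\Sigma)|=2g-2$. So the first subsurface is a one-holed torus and the second is a two-holed torus. In these small surfaces we can read off a new chain, and a homeomorphism carries the old chain to the new one.

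\paragraph{Step 2 (removing the symmetry).} A group of order four fixes $S$ pointwise, and the curves in $U$ are added to break this symmetry. An incidence-preserving map that fixes $S$ has only two possible values on each curve of $U$, and it agrees with one of the four symmetries (Proposition \ref{prop:U}).

\begin{rmk}[Comparison with earlier work]
The proof in \cite{HT} establishes, in six alternating stages, that genus and six types of sharing pairs are preserved. It then extends the map to nonseparating curves, checks that the extension is well defined and locally injective, and applies the rigidity theorem of \cite{AL}. Here the count replaces the six stages, there is no extension to check, and neither the theorem of \cite{AL} nor the sharing pair criterion of \cite{BM} is needed.

Several ingredients have earlier sources. Our curves are among those of \cite{AL,HT}. Recovering a nonseparating curve from two tori that contain it, with the help of two disjoint auxiliary curves, is an idea of Brendle--Margalit \cite[Lem.\ 4.1]{BM}, following Ivanov. Bering--Conant--Gaster \cite{BCG} used the length of a sequence of nested subsurfaces to restrict the subgraphs of the curve graph; we use the case of equality in a bound of that kind. Proposition \ref{prop:S} is analogous to the uniqueness of pentagons for the five-holed sphere (Luo \cite{luo}) and of heptagons of strongly separating curves for the seven-holed sphere (Bowditch \cite{bowditch}).
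\end{rmk}

\section{Background and terminology}

Except for Lemmas \ref{lem:torus} and \ref{lem:seam}, which we prove, this section is textbook material; see \cite[Ch.\ 1--2]{FM}.

\subsection{Curves, chains, and regions}

Give $\Sigma$ a hyperbolic metric (a convenient one is chosen in \S\ref{sec:set}). A \emph{curve} is a simple closed geodesic, identified with its isotopy class. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is nonzero; otherwise they are equal or disjoint. The simplices of $\Cs$ are the sets of disjoint separating curves. We identify a set of vertices with the subcomplex it spans. A map $\phi$ on such a set is incidence preserving exactly when
\[\alpha\text{ crosses }\beta\iff\phi(\alpha)\text{ crosses }\phi(\beta).\]

A \emph{region} is a component of the complement of a (possibly empty) set of disjoint curves. A region $F$ is open and has area $2\pi|\chi(F)|>0$. A connected union of finitely many regions lies in a unique smallest region, obtained by filling in the complementary disks and straightening the boundary.

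A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. For a chain of length $2m<2g$, let $N(a_1,\dots,a_{2m})$ be the region isotopic to an open regular neighborhood of its union. It has genus $m$ and one boundary curve. A curve misses this region if and only if it misses the chain, and two such regions are disjoint if and only if their chains are.

We quote two facts about homeomorphisms.
\begin{itemize}
\item \emph{Change of coordinates} \cite[\S1.3]{FM}. Any chain of length $2g$ is carried to any other, term by term, by a homeomorphism of $\Sigma$.
\item \emph{Alexander method} \cite[\S2.3]{FM}. If $h\in\Mod^\pm(\Sigma)$ fixes each of finitely many curves, no three of which pairwise cross, then some representative of $h$ preserves each of them as a set.
\end{itemize}

\subsection{One-holed tori}

Let $T$ be a region that is a one-holed torus. Every curve in $T$ is nonseparating, and any two distinct curves $a,b\subset T$ cross. The number $i(a,b)$ is the absolute value of their algebraic intersection number, and if it is 1 then $T=N(a,b)$. Since $T$ contains no separating curve, a separating curve that does not cross $\partial T$ misses $T$. It follows that two distinct one-holed tori meet if and only if their boundaries cross.

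\begin{lem}\label{lem:torus}
Let $a,b$ be curves in $T$. Suppose there are disjoint curves $x,y$, both crossing $\partial T$, such that $x$ misses $a$ and $y$ misses $b$. Then $i(a,b)\le1$.
\end{lem}

\begin{proof}
Choose an arc of $x\cap\overline T$ and an arc of $y\cap\overline T$. Being geodesic, they are essential. Collapsing $\partial T$ to a point turns them into essential simple loops on a torus that have just one common point. These loops miss $a$ and $b$ respectively, so they are isotopic to $a$ and $b$. Hence the algebraic intersection number of $a$ and $b$ is $0$ or $\pm1$.
\end{proof}

\subsection{Two-holed tori and seams}

Let $W\subset\Sigma$ be a compact two-holed torus with geodesic boundary. Arcs in $W$ are simple and proper, and their endpoints may slide along $\partial W$ during isotopies. Curves and geodesic arcs orthogonal to $\partial W$ realize their intersection numbers, as one sees by doubling $W$.

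A separating curve $\alpha$ in the interior of $W$ cuts $W$ into a one-holed torus and a pair of pants $Q$. An essential arc in $Q$ is determined up to isotopy by the boundary components that contain its endpoints. The \emph{seam} $\sigma(\alpha)$ is the orthogonal geodesic arc in $Q$ joining the two components of $\partial W$. Cutting $W$ along $\sigma(\alpha)$ leaves the torus bounded by $\alpha$, up to isotopy. In particular $\sigma(\alpha)$ determines $\alpha$.

\begin{lem}\label{lem:seam}
Let $x$ be an essential arc in $W$ that misses $\alpha$. Let $y$ be an essential arc in $W$ or a curve in its interior. If $i(x,y)=0$, then $i(\sigma(\alpha),y)=0$.
\end{lem}

\begin{proof}
If $x$ joins the two components of $\partial W$, it is isotopic to $\sigma(\alpha)$. Otherwise $x$ has both ends on one component and cuts off an annulus $R\subset Q$ around the other component $\delta$. The seam can be isotoped into $R$. Make $y$ disjoint from $x$. If $y$ lies outside $R$, we are done. If $y\subset R$, then $y$ is an arc and does not have both ends on $\delta$, since it is not parallel to $\delta$. So $y$ is isotopic to $x$ or to $\sigma(\alpha)$, and both of these can be made disjoint from $\sigma(\alpha)$.
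\end{proof}

\section{The finite rigid set}\label{sec:set}

Put $n=2g+2\ge8$. Indices lie in $\Z/n\Z$, and $|j-k|$ denotes cyclic distance.

\paragraph{A model for $\Sigma$.} Let $P$ be a regular right-angled hyperbolic $n$-gon with sides $e_0,\dots,e_{n-1}$. Let $K=\langle\rho_0,\rho_1\rangle\cong(\Z/2\Z)^2$, and write $\rho_j$ for $\rho_0$ or $\rho_1$ according to the parity of $j$. Take four copies $\kappa P$ of $P$, indexed by $\kappa\in K$, and glue $\kappa P$ to $\kappa\rho_jP$ along $e_j$ for each $j$. The result is a closed orientable hyperbolic surface of Euler characteristic $n-2n+4=2-2g$, which we take as $\Sigma$. The group $K$ acts on it by isometries, with quotient map $\pi:\Sigma\to P$.

\paragraph{Nonseparating curves.} Set $c_j=\pi^{-1}(e_j)$. The curves $c_j$ and $c_k$ meet once if $|j-k|=1$ and are disjoint if $|j-k|\ge2$. For fixed $j$, the complement of the curves $c_k$ with $|j-k|\ge2$ is an open annulus with core $c_j$. Therefore
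\begin{equation}\label{eq:core}
c_j\text{ is the only curve that misses every }c_k\text{ with }|j-k|\ge2.
\end{equation}

Let $p_{j,k}\subset P$ be the common perpendicular of nonadjacent sides $e_j,e_k$ (Figure \ref{fig:P}). The preimage of $p_{j,j+4}$ consists of two curves, $b_j^+\subset P\cup\rho_jP$ and $b_j^-=\rho_{j+1}(b_j^+)$. Each meets $c_j$ and $c_{j+4}$ once and misses the other $c_k$. The arcs $p_{j,j+4}$ and $p_{j+2,j+6}$ cross in the interior of $P$, so $b_j^\epsilon$ meets $b_{j+2}^{\epsilon'}$ exactly when $\epsilon=\epsilon'$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
\foreach \j in {0,...,7}{
 \draw[thick] ({67.5+45*\j}:2)--({112.5+45*\j}:2);
 \node at ({90+45*\j}:2.2) {$e_{\j}$};}
\draw (90:1.848)--(270:1.848);
\draw (180:1.848)--(0:1.848);
\node at (.45,1) {$p_{0,4}$};
\node at (-1,-.3) {$p_{2,6}$};
\end{scope}
\begin{scope}[xshift=6.5cm]
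\filldraw[fill=black!12] (135:1.848)--(112.5:2)--(67.5:2)--(45:1.848)
 --(.35,-1.848)--(-.35,-1.848)--cycle;
\foreach \j in {0,...,7}{
 \draw[thick] ({67.5+45*\j}:2)--({112.5+45*\j}:2);
 \node at ({90+45*\j}:2.2) {$e_{\j}$};}
\node at (0,.4) {$H$};
\node at (-1.25,-.55) {$p_{1,4}$};
\node at (1.3,-.55) {$p_{4,-1}$};
\end{scope}
\end{tikzpicture}
\caption{A schematic of $P$ for $g=3$. Left: the arcs below $b_0^\pm$ and $b_2^\pm$. Right: the hexagon used in \S\ref{sec:U}.}
\label{fig:P}
\end{figure}

\paragraph{Genus-1 curves.} Define one-holed tori and their boundaries by
\[T_j=N(c_j,c_{j+1}),\qquad T_j^\pm=N(c_j,b_j^\pm),\qquad s_j=\partial T_j,\qquad u_j^\pm=\partial T_j^\pm.\]
Let $S=\{s_j\}$ and $U=\{u_j^\pm\}$. We will prove Theorem \ref{thm:main} for
\[Y^s=S\cup U.\]

\begin{lem}[Incidences]\label{lem:inc}
These $3n$ curves are distinct, and
\begin{enumerate}[(i)]
\item $s_j$ crosses $s_k$ if and only if $|j-k|\in\{1,2\}$;
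\item $u_j^\pm$ crosses $s_k$ if and only if $k-j\in\{-2,-1,0,1,3,4\}$;
\item $u_j^+$ crosses $u_j^-$, and $u_j^\epsilon$ crosses $u_{j+2}^{\epsilon'}$ if and only if $\epsilon=\epsilon'$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $c_k$ meets $T_j$ exactly when $k-j\in\{-1,0,1,2\}$, and it meets $T_j^\pm$ exactly when $k-j\in\{-1,0,1,4\}$. Also $b_{j+2}^+$ meets $T_j^+$ and misses $T_j^-$. So the tori are distinct. Hence two of the boundaries cross if and only if their defining chains meet, which gives (i)--(iii).
\end{proof}

\paragraph{Symmetries of $Y^s$.} The group $K$ fixes every $c_j$ and every $s_j$. The reflection $\rho_j$ fixes $u_j^+$ and $u_j^-$, and $\rho_{j+1}$ exchanges them.

\section{$S$ is rigid in $\Cs$}\label{sec:S}

\begin{prop}\label{prop:S}
Every incidence-preserving map $\phi:S\to\Cs$ is the restriction of an element of $\Mod^\pm(\Sigma)$.
\end{prop}

Write $s_j'=\phi(s_j)$. We establish four statements in turn.
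\begin{enumerate}[(A)]
\item There are components $T_j'$ of $\Sigma\setminus s_j'$ such that $T_j'$ and $T_k'$ have disjoint closures when $|j-k|\ge3$.
\item Each $T_j'$ is a one-holed torus, and $T_{j-1}'\cup T_j'$ lies in a two-holed torus.
\item There is a curve $c_j'\subset T_{j-1}'\cap T_j'$.
\item The curves $c_j',c_k'$ meet once if $|j-k|=1$ and are disjoint if $|j-k|\ge2$.
\end{enumerate}
All that we use about the $s_j'$ is the pattern in Lemma \ref{lem:inc}(i), so we are free to shift indices.

\medskip\noindent\fbox{Proof of (A)}
If $|j-k|\ge3$, then $s_j'\ne s_k'$. Indeed, we may assume $k=j+d$ with $3\le d\le n/2$; then $d+1\le n-3$, so $s_{j-1}'$ crosses $s_j'$ but not $s_k'$.

Thus the curves $s_{j+3}',\dots,s_{j+n-3}'$ miss $s_j'$. Their union is connected, so they lie on one side of $s_j'$. Let $T_j'$ be the other side. If $|j-k|\ge3$, then the connected set $\overline{T_j'}$ misses $s_k'$ and contains the curve $s_j'$, which lies outside $T_k'$. So it misses $\overline{T_k'}$.

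\medskip\noindent\fbox{Proof of (B)}
If two of the $s_j'$ cross, the corresponding $T_j'$ meet near a crossing point. So $T_1'\cup\dots\cup T_k'$ is connected. For $1\le k\le 2g-2$, let $F_k$ be the smallest region containing it.

Suppose $k<2g-2=n-4$. By (A), the regions $T_1',\dots,T_k'$ lie in $\Sigma\setminus\overline{T_{k+3}'}$, and hence so does $F_k$. But $F_{k+1}$ contains both $F_k$ and the nonempty open set $T_{k+1}'\cap T_{k+3}'$. So $F_{k+1}$ has larger area than $F_k$, and
\[1\le|\chi(F_1)|<|\chi(F_2)|<\dots<|\chi(F_{2g-2})|\le|\chi(\Sigma)|=2g-2.\]
This forces $\chi(F_k)=-k$ for every $k$.

The region $F_1=T_1'$ has one boundary curve and $\chi=-1$, so it is a one-holed torus. Then $F_2$ has positive genus and $\chi=-2$. Since $g\ne2$, it is a two-holed torus whose two boundary curves are distinct.

\medskip\noindent\fbox{Proof of (C)}
Take $j=2$ and $W=\overline{F_2}$. The curve $s_{-1}'$ crosses $s_1'$, so it meets the interior of $W$. It misses $\overline{T_2'}$, and the pair of pants $W\setminus T_2'$ has no curve in its interior. Hence $s_{-1}'$ contains an essential arc $x$ of $W$, and $x$ misses $s_2'$. In the same way $s_4'$ contains an essential arc $y$ of $W$ that misses $s_1'$.

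The arcs $x,y$ are disjoint by (A), since $5\le n-3$. Applying Lemma \ref{lem:seam} twice gives
\[i(x,y)=0\ \Longrightarrow\ i(\sigma(s_2'),y)=0\ \Longrightarrow\ i(\sigma(s_2'),\sigma(s_1'))=0.\]
Cutting $W$ along $\sigma(s_1')$ leaves a one-holed torus, and every arc in a one-holed torus misses some nonseparating simple loop. So some such loop misses both seams. It can be isotoped into $T_1'$ and also into $T_2'$, so its geodesic representative $c_2'$ lies in both.

\medskip\noindent\fbox{Proof of (D)}
If $k=j+d$ with $2\le d\le n/2$, then $c_j'\subset T_{j-1}'$ and $c_k'\subset T_k'$ are disjoint by (A).

Now consider $c_1',c_2'\subset T_1'$. If they were equal, then $c_1'$ and $c_3'$ would be disjoint curves in the one-holed torus $T_2'$, which is impossible. So $c_1'$ and $c_2'$ cross. On the other hand, $s_3'$ and $s_{-1}'$ are disjoint and both cross $\partial T_1'$. The first misses $c_1'\subset T_0'$, and the second misses $c_2'\subset T_2'$. By Lemma \ref{lem:torus}, $i(c_1',c_2')=1$.

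\begin{proof}[Proof of Proposition \ref{prop:S}]
By (D) and change of coordinates, some $h\in\Mod^\pm(\Sigma)$ satisfies $h(c_j)=c_j'$ for $1\le j\le 2g$. By (D) and \eqref{eq:core}, the same holds for $j=0$ and $j=2g+1$. Therefore $h(s_j)=\partial N(c_j',c_{j+1}')=\partial T_j'=s_j'$ for all $j$.
\end{proof}

\section{Incidence-preserving maps that fix $S$}\label{sec:U}

\begin{prop}\label{prop:U}
An incidence-preserving map $\phi:Y^s\to\Cs$ that fixes every vertex of $S$ is the restriction of an element of $K$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inc}(ii), the separating curve $\phi(u_j^\pm)$ misses $T_{j+2}$ and $T_{j+5},\dots,T_{j+n-3}$. Thus
\begin{equation}\label{eq:miss}
\phi(u_j^\pm)\text{ misses }c_k\text{ whenever }k-j\notin\{-1,0,1,4\}.
\end{equation}

\emph{Claim.} $\phi(u_j^\epsilon)\in\{u_j^+,u_j^-\}$ for all $j$ and $\epsilon$.

Assume the claim. By Lemma \ref{lem:inc}(iii), $\phi$ permutes each pair $\{u_j^+,u_j^-\}$, and it exchanges the curves of the $j$th pair if and only if it exchanges those of the $(j+2)$nd. So it exchanges all of the even pairs or none, and likewise for the odd pairs. These four possibilities are realized by the four elements of $K$.

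\emph{Proof of Claim.} Shifting indices, take $j=0$, and put $\alpha=\phi(u_0^\epsilon)$. Let $Z=N(c_5,\dots,c_{n-2})$, which has genus $g-2$, and consider the two-holed torus
\[W=\Sigma\setminus(T_2\cup Z)=\pi^{-1}(H).\]
Here $H\subset P$ is the right-angled hexagon with sides along $e_{-1},e_0,e_1,p_{1,4},e_4,p_{4,-1}$ (Figure \ref{fig:P}). By \eqref{eq:miss}, $\alpha\subset W$. It lies in the interior: $\alpha\neq s_2$ because $\alpha$ crosses $s_{-1}$, and $\alpha\ne\partial Z$ because $\alpha$ crosses $s_0$.

By Lemma \ref{lem:inc}, the curves $\phi(u_2^{-\epsilon})$ and $\phi(u_{-2}^{-\epsilon})$ cross $s_2\subset\partial W$ and do not cross $\alpha$. So each contains an essential arc of $W$ that misses $\alpha$. By \eqref{eq:miss}, the first misses $c_{-1}$ and $c_0$, and the second misses $c_1$. By Lemma \ref{lem:seam}, the seam $\sigma(\alpha)$ has intersection number zero with $c_0$ and with the arcs $c_{\pm1}\cap W$. These arcs are orthogonal geodesics, and they differ from $\sigma(\alpha)$ because each has both ends on one component of $\partial W$. Hence $\sigma(\alpha)$ misses $c_{-1}\cup c_0\cup c_1$.

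Cutting $W$ along $c_{-1}\cup c_0\cup c_1$ leaves two disks, each made of two copies of $H$ glued along $e_4$. Each disk meets each component of $\partial W$ in a single interval, so it contains only one isotopy class of arcs joining these components. Thus $\sigma(\alpha)$, and therefore $\alpha$, belongs to a list of at most two possibilities that depends on neither $\phi$ nor $\epsilon$. Taking $\phi$ to be the inclusion shows that the list for $\alpha$ is $\{u_0^+,u_0^-\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi:Y^s\to\Cs$ be incidence preserving. Proposition \ref{prop:S} gives $h\in\Mod^\pm(\Sigma)$ that agrees with $\phi$ on $S$. By Proposition \ref{prop:U}, $h^{-1}\phi$ is the restriction of some $\kappa\in K$. So $\phi$ is the restriction of $h\kappa$.

For uniqueness, suppose that $f\in\Mod^\pm(\Sigma)$ fixes every vertex of $Y^s$. Since $g\ge3$, it preserves the genus-1 side $T_j$ of each $s_j$. So $f(c_j)$ lies in $T_{j-1}\cap T_j$, which misses every $c_k$ with $|j-k|\ge2$. By \eqref{eq:core}, $f(c_j)=c_j$.

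By the Alexander method, $f$ has a representative that preserves each $c_j$. This representative fixes the points $c_j\cap c_{j+1}$ and permutes the four copies of $P$. After composing with an element of $K$, it preserves $P$. It then preserves each side of $P$, hence each neighboring polygon, and so every vertex, edge, and face of the tiling. Such a homeomorphism is isotopic to the identity. Thus $f\in K$. Every nontrivial element of $K$ moves $u_0^+$ or $u_1^+$, so $f=1$.
\end{proof}

\end{document}
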